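# Shub's entropy conjecture for partially hyperbolic diffeomorphisms with center of dimension two or three

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Shub's entropy conjecture for every dynamically coherent partially hyperbolic $C^1$ diffeomorphism whose center has dimension at most three, and for every deformation of one through partially hyperbolic diffeomorphisms. Nothing is assumed about the dynamics along the center, and center leaves need not be compact. For two-dimensional center it suffices that one of the bundles $E^{cs}$, $E^{cu}$ be weakly integrable.

## 1. Introduction

Let $f$ be a $C^1$ diffeomorphism of a closed connected manifold $M$, and let $h(f)$ be its topological entropy. Let $\operatorname{sp}_k(f)$ be the spectral radius of $f_*$ on $H_k(M;\mathbb R)$. Shub [Sh] conjectured in 1974 that
$$h(f)\ \ge\ \max_k\ \log \operatorname{sp}_k(f). \tag{EC}$$

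### Previous results

Yomdin [Y] proved (EC) for $C^\infty$ maps. In class $C^1$ it is known in the following cases.

- Manifolds of dimension at most three (Manning [Ma], whose inequality for $H_1$ holds in every dimension).
- Infra-nilmanifolds (Marzantowicz–Przytycki [MP]).
- Axiom A diffeomorphisms without cycles (Shub–Williams [SW], Ruelle–Sullivan [RS]).
- Partially hyperbolic diffeomorphisms with one-dimensional center (Saghin–Xia [SX]).
- More generally, diffeomorphisms away from homoclinic tangencies (Liao–Viana–Yang [LVY]).
- Dominated splittings without mixed behavior (Cao–Yang [CY]).

A noninvertible $C^1$ counterexample, with the excess growth in $H_2$, was announced in 2026 [O]. For diffeomorphisms the conjecture remains open; see [WW].

The proof in [LVY] goes through entropy expansiveness. A center of dimension two or more can carry homoclinic tangencies and horseshoes of arbitrarily small diameter, and then entropy expansiveness fails. Our theorem allows this behavior.

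### The new result

We call $f$ *partially hyperbolic* if there are a continuous invariant splitting $TM=E^s\oplus E^c\oplus E^u$ and an integer $\ell\ge1$ such that, for unit vectors $v^s,v^c,v^u$ in these bundles at any one point,
$$2|Df^\ell v^s|\le \min\{1,|Df^\ell v^c|\},\qquad 2\max\{1,|Df^\ell v^c|\}\le |Df^\ell v^u|.$$
Write $s,c,u$ for the ranks, and put $E^{cs}=E^s\oplus E^c$ and $E^{cu}=E^c\oplus E^u$.

Following Brin–Burago–Ivanov [BBI], a subbundle $E$ is *weakly integrable* if every point lies on a complete immersed $C^1$ manifold without boundary whose tangent spaces equal $E$. These manifolds need not be unique or form a foliation. The map $f$ is *dynamically coherent* if $E^{cs}$ and $E^{cu}$ are tangent to invariant foliations. In that case both bundles are weakly integrable.

**Theorem 1.** *Let $f$ be a partially hyperbolic $C^1$ diffeomorphism of a closed manifold. Suppose that either*

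*(a) $c=2$ and at least one of $E^{cs}$, $E^{cu}$ is weakly integrable, or*

*(b) $c=3$ and both $E^{cs}$ and $E^{cu}$ are weakly integrable.*

*Then $f$ satisfies (EC).*

**Corollary 2.** *Fix ranks $(s,c,u)$ with $c\le3$, and consider the space of partially hyperbolic $C^1$ diffeomorphisms with these ranks. Then (EC) holds throughout every connected component that contains a dynamically coherent diffeomorphism.*

The bound $c\le 3$ is the natural limit for such a statement. Let $\psi$ be any $C^1$ diffeomorphism of a closed $c$-manifold, and let $A$ be a sufficiently strong hyperbolic automorphism of $\mathbb T^2$. Then $A\times\psi$ is partially hyperbolic and dynamically coherent, and it satisfies (EC) if and only if $\psi$ does. So the case $c=4$ would contain the full conjecture for diffeomorphisms of $4$-manifolds. We do not know how to remove weak integrability from Theorem 1.

### Method

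We start from the idea of Hua, Saghin and Xia [HSX]. Unstable volume growth bounds homological growth and is itself bounded by entropy, so the strong directions can be handled by volume and the center by a separate low-dimensional tool. They used this to study continuity of entropy. Volume growth also gives (EC) in degrees $k\le u$ and $k\ge u+c$, as in [SX]. When $c\le3$, symmetry leaves only degree $u+1$.

In that degree we use volume growth only for the $u$-dimensional *boundaries* of simplices. We shadow each $(u+1)$-simplex in a center-unstable manifold, where a closed $(u+1)$-form is a cycle of dimension $c-1$.

For $c=2$ this cycle consists of paths. We shorten their backward iterates by Manning's method [Ma], measuring mass per unit ball as in uniformly finite homology [BW]. For $c=3$ the cycle consists of triangles. We shorten their edges, shadow each triangle in a center manifold, and use duality once more to shorten its interior.

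The homotopies involved can be very large. However, their cost always multiplies a boundary mass that is already controlled, so it does not affect the exponential rate.

## 2. Reductions and volume growth

Write $h=h(f)$ and $g=f^{-1}$. Passing to the orientation cover preserves the entropy and the hypotheses, and does not decrease spectral radii. Passing to a positive iterate multiplies both sides of (EC) by the same number. We therefore assume that $M$ is oriented, and we may replace $f$ by a fixed high iterate that preserves orientation.

Embed $M$ in some $\mathbb R^\nu$ and use the induced metric. Let $\lambda\ge1$ bound $\|Df\|$ and $\|Dg\|$. We fix three small scales $\varepsilon_0\gg\delta\gg\varepsilon$, in this order. In particular $100\lambda\delta<\varepsilon_0<1$ and $100\lambda\varepsilon<\delta$.

Let $\mathcal B_N(f)$ be an open cover of $M$, of least cardinality $b_N$, by sets $\Omega$ such that $f^t\Omega$ has Euclidean diameter at most $\varepsilon$ for $0\le t\le N$. Then
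$$\limsup_{N\to\infty} \tfrac1N\log b_N\le h. \tag{1}$$
The cover $\mathcal B_N(g)=f^N\mathcal B_N(f)$ has the same property for $g$.

**Constants denoted $C$ are independent of $N$**, although they may depend on the three scales. Constants denoted $C_N$ may also depend on $N$.

The following is the volume estimate of [HSX, SX] in integrated form; see also [Z].

**Lemma 3.** *For $k\le u$ we have $\int_M\|\wedge^kDf^N\|\,d\mathrm{vol}\le Cb_N$.*

*Proof.* Take a narrow cone field around $E^u$ that is invariant and expanded by $Df$. For every $u$-plane $P$ in the cone,
$$\|\wedge^kDf^N\|\le C\,|\det(Df^N|E^u)|\le C\operatorname{Jac}(Df^N|P).$$
The first inequality follows from domination and expansion. The second follows by projecting along $E^{cs}$.

Cover $M$ by finitely many boxes, each smoothly foliated by $u$-discs $\Delta$. Choose them so that each $\Delta$ extends, with a uniform margin, to a disc $\Delta^+$ tangent to the cone. By Fubini's theorem it suffices to prove $\operatorname{vol}(f^N\Delta)\le Cb_N$.

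The margin does not decrease under iteration. Hence there is $r>0$ such that the intrinsic $r$-ball in $f^t\Delta^+$ about any point of $f^t\Delta$ is a nearly flat graph, for all $t\ge0$. We may assume that $\operatorname{diam}\Delta\le r$ and $2\lambda\varepsilon\le r$.

Let $x,y\in\Delta\cap\Omega$ with $\Omega\in\mathcal B_N(f)$. By induction on $t\le N$, the intrinsic distance between $f^tx$ and $f^ty$ is at most $2\varepsilon$. Thus $\operatorname{vol}f^N(\Delta\cap\Omega)\le C$. Now sum over $\Omega$. ∎

Apply Lemma 3 to $\int_M f^{N*}\omega\wedge\omega'$, where $\omega,\omega'$ are closed forms of complementary degrees. This gives $\log\operatorname{sp}_k(f)\le h$ for $k\le u$. Poincaré duality gives
$$\operatorname{sp}_k(f)=\operatorname{sp}_{s+c+u-k}(g),$$
so the same bound holds for $k\ge u+c$. It remains to prove the following statement.

**Theorem 4.** *Suppose that $E^{cu}$ is weakly integrable. Suppose also that either $c=2$, or $c=3$ and $E^{cs}$ is weakly integrable. Then $\log\operatorname{sp}_{u+1}(f)\le h$.*

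This implies Theorem 1. In case (a) the only remaining degree is $u+1$, and $\operatorname{sp}_{u+1}(f)=\operatorname{sp}_{s+1}(g)$. Theorem 4 applies to at least one of $f$ and $g$. In case (b) it applies to both, and $\operatorname{sp}_{u+2}(f)=\operatorname{sp}_{s+1}(g)$.

## 3. Calculus on integral manifolds

### Uniform geometry

Let $E$ be $TM$, $E^{cu}$ or $E^c$. An *$E$-manifold* is an oriented $C^1$ manifold $X$ without boundary, with at most countably many components, together with:

- a $C^1$ immersion $\iota:X\to M$ with tangent spaces $E$, whose induced length metric $d$ is complete;
- an orientation-preserving $C^1$ diffeomorphism of $X$, again denoted $f$, such that $\iota f=f\iota$.

Different components are at infinite distance. The maps $f$ and $g$ are $\lambda$-Lipschitz on $X$. The manifold $M$ itself is a $TM$-manifold.

Any countable family of complete integral manifolds $\iota_i:X_i\to M$ of $E$ *generates* an $E$-manifold. Pass to oriented universal covers and set
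$$X=\bigsqcup_i\widetilde X_i\times\mathbb Z,\qquad \iota(x,n)=f^n\iota_i(x),\qquad f(x,n)=(x,n+1).$$

The bundle $E$ is uniformly continuous and $X$ is complete. So for small $\varepsilon_0$, a neighborhood of each $p\in X$ is mapped diffeomorphically by $\iota$ onto a nearly flat $C^1$ graph over the $10\varepsilon_0$-ball of $E(\iota p)$. In particular,
$$d(x,y)\le\varepsilon_0\quad\Longrightarrow\quad d(x,y)\le2|\iota x-\iota y|. \tag{2}$$

Balls of any fixed radius have uniformly bounded volume and uniformly bounded covering numbers. There is a $C^1$ partition of unity $\{\chi_a\}$ with bounded derivatives and $\operatorname{supp}\chi_a\subset B(x_a,\varepsilon)$, such that each unit ball contains boundedly many $x_a$. These bounds, and all the bounds below, are independent of the particular $E$-manifold.

We need local retractions onto $X$. On a neighborhood of $M$ in $\mathbb R^\nu$, choose a smooth field $\Pi$ of orthogonal projections approximating the projections onto $E$. For $|y-\iota p|\le\varepsilon_0$, let $r_p(y)\in X$ be the unique point of the graph at $p$ whose image lies in $y+\ker\Pi(y)$. If $\varepsilon_0$ is small, uniqueness and the implicit function theorem give the following properties:

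- $r_p$ is $C^1$ and $2$-Lipschitz, and $Dr_p$ is uniformly continuous, uniformly in $p$;
- $r_p(\iota q)=q$ whenever $d(p,q)\le\varepsilon_0$;
- $r_p=r_q$ on their common domain whenever $d(p,q)\le\varepsilon_0$.

Nearby points therefore span a *straight simplex*
$$[x_0,\dots,x_k]:\ (t_0,\dots,t_k)\longmapsto r_{x_0}\Big(\sum t_i\,\iota x_i\Big),$$
whose faces are again straight. In the same way, two $\varepsilon_0$-close maps into $X$ are joined by a *straight homotopy*.

### Currents, forms and formal chains

All currents are locally normal, meaning that they and their boundaries have locally finite mass. We use the standard push-forward and homotopy formulas [F, §4.1]. Write $\mu_T$ for the mass measure of $T$ and $\mathbf M(T)$ for its total mass, and put
$$\|T\|=\sup_{p}\mu_T(B(p,1)).$$

A *form* always means a continuous differential form whose distributional exterior derivative is continuous. Mollification in charts shows that Stokes' formula $T(d\beta)=\partial T(\beta)$ holds for such forms and compactly supported $T$.

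By the wedge pairing, a form of degree $\dim X-k$ is a $k$-current. Under this identification $\partial=\pm d$ and $g_*=f^*$.

A *small simplex* is an ordered tuple of points at mutual distances at most $2\varepsilon$. A *formal chain* $z$ is a locally finite real combination of small simplices. Write $[z]$ for the corresponding sum of straight simplices, viewed as a current. Let $\|z\|$ be the supremum, over unit balls, of the sum of the absolute coefficients of the simplices whose first vertex lies in that ball.

The next lemma is a uniform version of de Rham's regularization and Whitney's discretization.

**Lemma 5.** *Let $X$ be an $E$-manifold.*

*(i) There are linear operators $R,H$ on currents such that*
$$R\partial=\partial R,\qquad T=RT+\partial HT+H\partial T.$$
*The current $RT$ is a form, and $|RT|(x)\le C\mu_T(B(x,\varepsilon))$. The mass of $HT$ in a set is at most $C$ times the mass of $T$ in its $\varepsilon$-neighborhood. If $T$ is a form, then so is $HT$, and $\sup|HT|\le C\sup|T|$.*

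*(ii) Let $T$ be a cycle of dimension $1$ or $2$ with $\|T\|<\infty$. Then $T=[z]+\partial U$ for a formal cycle $z$ and a current $U$ with $\|z\|+\|U\|\le C\|T\|$.*

*Proof.* (i) For small $v\in\mathbb R^\nu$ put $\tau_v(x)=r_x(\iota x+v)$. In the graph charts, $\tau_v$ is uniformly $C^1$-close to the identity, so it is a diffeomorphism. Let $\kappa$ be a smooth probability density supported sufficiently near $0$, and set
$$RT=\int(\tau_v)_*T\,\kappa(v)\,dv.$$
Let $-H$ be the corresponding average of the homotopy operators of the isotopies $(\tau_{tv})_{0\le t\le1}$.

The two identities and the mass bound for $H$ follow from the homotopy formula. On forms, $H$ is an average of push-forwards contracted with bounded continuous velocity fields. This gives continuity and the supremum bound. Continuity of $\partial HT$ follows from the second identity.

Locally, $RT$ is the push-forward by $r_p$ of the Euclidean convolution $(\iota_*T)*\kappa$. This convolution has a continuous density bounded by $C$ times the nearby mass of $T$. Near the graph, $r_p$ is a $C^1$ submersion with uniform bounds. Integrating along its fibers shows that $RT$ is continuous and satisfies the stated bound. The same argument applies to $\partial RT=R\partial T$.

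(ii) For a $k$-current $T$ define the formal chain
$$JT=\sum_{a_0,\dots,a_k}T(\chi_{a_0}\,d\chi_{a_1}\wedge\dots\wedge d\chi_{a_k})\,(x_{a_0},\dots,x_{a_k}).$$
Then $\|JT\|\le C\|T\|$. Since $\sum\chi_a=1$ and $\sum d\chi_a=0$, we have $\partial J=J\partial$.

Put $\Phi T=T-[JT]$. We construct linear operators $G_k$, for $k\le2$, satisfying $\Phi=\partial G_k+G_{k-1}\partial$ on $k$-currents. Set $G_{-1}=0$ and
$$G_kT=\sum_a\operatorname{Cone}_{x_a}\big(\Phi(\chi_aT)-G_{k-1}\partial(\chi_aT)\big),$$
where the cone is taken along the straight contraction to $x_a$.

By induction, the argument of each cone is a cycle supported within a fixed multiple of $\varepsilon$ of $x_a$. When $k=0$ it has total weight zero. It is therefore the boundary of its cone, and summing over $a$ gives the required identity. The same induction bounds the local mass of $G_kT$ by $C$ times the nearby masses of $T$ and $\partial T$. For a cycle $T$, take $z=JT$ and $U=G_kT$. ∎

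## 4. Shortening paths

In this section $X$ is an $E$-manifold and $\phi$ is either $f$ or $g$.

**Lemma 6.** *Let $x,y\in X$, and suppose that $\iota x,\iota y$ lie in the same $\Omega\in\mathcal B_N(\phi)$. If $d(\phi^tx,\phi^ty)\le\varepsilon_0$ for one $t\in\{0,\dots,N\}$, then $d(\phi^tx,\phi^ty)\le2\varepsilon$ for all such $t$.*

*Proof.* At the given time the distance is at most $2\varepsilon$, by (2). At the adjacent times it is therefore at most $2\lambda\varepsilon\le\varepsilon_0$. Continue in both directions. ∎

The construction in the next lemma is Manning's. We need the local bound (4) and the explicit homotopy.

**Lemma 7.** *Fix $N\ge1$. For each small edge $e=(x,y)$ one can choose points $x=w_0,\dots,w_l=y$ on the path $[e]$ and distinct sets $\Omega_1,\dots,\Omega_l\in\mathcal B_N(\phi)$ with $\iota w_{i-1},\iota w_i\in\Omega_i$. The chain*
$$Ae=\sum_{i=1}^l(\phi^Nw_{i-1},\phi^Nw_i)$$
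*consists of small edges. There is a Lipschitz $2$-chain $Ke$, of mass at most $C_N$ and supported in $B(\phi^Nx,C_N)$, such that*
$$\phi^N_*[e]=[Ae]+\partial Ke. \tag{3}$$
*The linear extensions of $A$ and $K$ to formal $1$-chains satisfy*
$$\|A\gamma\|\le Cb_N\|\gamma\|,\qquad\|K\gamma\|\le C_N\|\gamma\|. \tag{4}$$

*Proof.* The sets $\iota^{-1}\Omega$ form an open cover of the connected path $[e]$. Choose a shortest chain of them leading from $x$ to $y$ in which consecutive members meet on $[e]$. Its members are distinct. Choose the intermediate points $w_i$ in these intersections.

The path $[e]$ has length at most $4\varepsilon$. Lemma 6 thus gives $d(\phi^tw_{i-1},\phi^tw_i)\le2\varepsilon$ for $0\le t\le N$. Put $e_i^t=[\phi^tw_{i-1},\phi^tw_i]$.

The paths $\phi e_i^{t-1}$ and $e_i^t$ are short and have the same endpoints. Their straight homotopy is a $2$-chain $\Theta_i^t$ with $\partial\Theta_i^t=\phi_*e_i^{t-1}-e_i^t$. Define
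$$Ke=-\phi^N_*\sum_i[x,w_{i-1},w_i]+\sum_i\sum_{t=1}^N\phi^{N-t}_*\Theta_i^t. \tag{5}$$
The boundary telescopes to give (3). The bounds on $K$ follow from $l\le b_N$ and the Lipschitz bounds on $\phi^{\pm1}$.

To bound $A\gamma$, label the $i$-th edge of $Ae$ by $\Omega_i$. Fix a label $\Omega$ and a ball $Q$ of radius $\varepsilon_0/2$. By Lemma 6, the set
$$\{w\in X:\ \iota w\in\Omega,\ \phi^Nw\in Q\}$$
has diameter at most $2\varepsilon$. So all edges $e$ that produce an edge labeled $\Omega$ starting in $Q$ have their first vertices in a single unit ball. Each $e$ produces at most one edge with this label. Their total weight is thus at most $\|\gamma\|$. Sum over the $b_N$ labels, and cover a unit ball by boundedly many balls $Q$. ∎

## 5. Shadowing chains

We use one construction in two settings.

| | $Y$ | $X$ | $\phi$ | $F$ |
|---|---|---|---|---|
| I | $M$ | an $E^{cu}$-manifold | $f$ | $E^s$ |
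| II | an $E^{cu}$-manifold | an $E^c$-manifold | $g$ | $E^u$ |

In each setting we are given a $C^1$ immersion $j:X\to Y$ with $\iota j=\iota$ and $jf=fj$. Along $j$ we have $TY=TX\oplus F$, and $\phi$ contracts $F$.

Define the *tube*
$$\mathcal T=\{(y,p)\in Y\times X:\ d(y,jp)<\delta,\ r_p(\iota y)=p\},$$
with projections $\pi(y,p)=y$ and $\pi'(y,p)=p$. Call $d(y,jp)$ the *height* of $(y,p)$.

Near $(y,p)$, the tube is the image of the section $y'\mapsto(y',r_p(\iota y'))$. Thus $\pi$ is a local diffeomorphism, and we give $\mathcal T$ the metric pulled back by $\pi$. Then $\|D\pi'\|\le2$. Along the section, height increases by at most $3d(y,y')$. If $(y,p)$ has height at most $\delta/2$, the section is therefore defined on $B(y,\delta/6)$.

**Lemma 8.** *If $f$ is a sufficiently high iterate and $\delta$ is sufficiently small, then*
$$\hat\phi(y,p)=(\phi y,\ r_{\phi p}(\iota\phi y))$$
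*defines a $C^1$ map $\mathcal T\to\mathcal T$. It satisfies $\pi\hat\phi=\phi\pi$ and multiplies heights by at most $1/2$.*

*Proof.* Let $t$ be the height of $(y,p)$. Write
$$\iota y-\iota p=v+w+o(t),\qquad v\in T_pX,\quad w\in F(\iota p),\quad |v|+|w|\le C_0t.$$
Here $C_0$ depends only on the angles of the splitting, and the error is uniform in $p$.

Choose $q$ in the graph at $p$ with $\iota q=\iota p+v+o(t)$. Then $|\iota\phi y-\iota\phi q|\le|D\phi\,w|+o(t)$. The retraction $r_{\phi p}$ is $2$-Lipschitz and sends $\iota\phi q$ to $\phi q$. Together with (2), this bounds the new height by
$$4|\iota\phi y-\iota\phi q|\le\big(4C_0\|D\phi|F\|+o(1)\big)\,t.$$

The constant $C_0$ does not change when $f$ is replaced by an iterate. First choose the iterate so that $4C_0\|D\phi|F\|\le1/4$, and then choose $\delta$. Compatibility of the retractions shows that the image lies in $\mathcal T$. ∎

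**Norms over $Y$.** In these two settings we measure currents on $X$ and $\mathcal T$ over unit balls of $Y$:
$$\|S\|=\sup_{y\in Y}\mu_S\big(j^{-1}B(y,1)\big),\qquad \|Z\|=\sup_{y\in Y}\mu_Z\big(\pi^{-1}B(y,1)\big).$$
In setting I these norms are comparable to total mass. The support of every current we use maps properly to $Y$. Hence all the push-forwards below are defined and commute with $\partial$.

**Lemma 9.** *There are linear operators $P$ and $V_N$, defined on such currents on $\mathcal T$, for which*
$$\pi_*Z=j_*\pi'_*Z+\partial PZ+P\partial Z,\qquad\|PZ\|\le C\|Z\|, \tag{6}$$
$$\pi'_*\hat\phi^N_*Z=\phi^N_*\pi'_*Z+\partial V_NZ+V_N\partial Z,\qquad\|V_NZ\|\le C_N\|Z\|. \tag{7}$$

*Proof.* The maps $j\pi'$ and $\pi$ are $\delta$-close. The maps $\phi\pi'$ and $\pi'\hat\phi$ are $2\lambda\delta$-close. Let $P$ and $V_1$ be the operators of the respective straight homotopies, and put
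$$V_N=\sum_{t=0}^{N-1}\phi_*^{N-1-t}\,V_1\,\hat\phi^t_*.$$
The identities follow from the homotopy formula and telescoping. All the maps involved have bounded derivatives, and over $Y$ they stay a bounded distance from a power of $\phi$. This gives the bounds. ∎

Shortening can also be performed in the tube. A *lifted edge* is a small edge $e$ of $Y$ together with a lift to $\mathcal T$ of the path $[e]$ starting at height at most $\delta/4$. For a formal chain $\gamma$ of lifted edges, $[\gamma]$ denotes the associated current, and $\|\gamma\|$ is computed over unit balls of $Y$.

**Lemma 10.** *The operators $A,K$ of Lemma 7 on $Y$ have linear lifts $\hat A,\hat K$ to formal chains of lifted edges. The chain $\hat A\gamma$ again consists of lifted edges, and*
$$\pi_*\hat A=A\pi_*,\qquad\pi_*\hat K=K\pi_*,\qquad \hat\phi^N_*[\gamma]=[\hat A\gamma]+\partial\hat K\gamma.$$
*The bounds (4) hold for $\hat A$ and $\hat K$.*

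*Proof.* For a lifted edge, use the choices made in Lemma 7 for its projection. The points $w_i$ lift to points $\hat w_i$ of height at most $\delta/2$. By Lemma 8, $\hat\phi^t\hat w_i$ has height at most $\delta/4$ for $t\ge1$.

Lift the triangles in (5), and the paths $e_i^0$, by the section through $\hat w_0$. For $t\ge1$, lift $\Theta_i^t$ and $e_i^t$ by the section through $\hat\phi^t\hat w_{i-1}$. Each piece lies in the domain of its section, because $100\lambda\varepsilon<\delta$.

By induction and uniqueness of path lifting, $\hat\phi$ sends the lift of $e_i^{t-1}$ to the lift of $\phi e_i^{t-1}$ by this same section. Hence the lift of $e_i^t$ ends at $\hat\phi^t\hat w_i$, and the lifted formula (5) telescopes as before. The proof of (4) used no cancellation, so it applies unchanged. ∎

## 6. The main estimate

**Proposition 11.** *Suppose that $c=2$, or that $c=3$ and $E^{cs}$ is weakly integrable. Let $L$ be an $E^{cu}$-manifold and let $\rho>e^h$. There are $n\ge1$ and $C'<\infty$ such that every closed $(u+1)$-form $\alpha$ on $L$ with $\sup|\alpha|\le1$ satisfies*
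$$f^{n*}\alpha=\alpha'+d\beta,\qquad\sup|\alpha'|\le\rho^n,\qquad\sup|\beta|\le C'$$
*for some forms $\alpha'$ and $\beta$.*

We first reduce this to a statement about cycles.

> **(∗)** For every $\eta>0$ there are $n\ge1$ and $C''<\infty$ such that every formal $(c-1)$-cycle $z$ in $L$ with $\|z\|\le1$ satisfies
> $$g^n_*[z]=T+\partial U,\qquad\|T\|\le\eta\rho^n,\qquad\|U\|\le C''.$$

Assume (∗). Since $\dim L=u+c$, the form $\alpha$ is a $(c-1)$-cycle with $\|\alpha\|\le C$. By Lemma 5(ii) and (∗),
$$\alpha_n:=f^{n*}\alpha=g^n_*\alpha=T+\partial U,$$
where $\|T\|\le C\eta\rho^n$ and $\|U\|$ is bounded independently of $\alpha$. Lemma 5(i) gives
$$\alpha_n=R\alpha_n+\partial H\alpha_n=RT+\partial(RU+H\alpha_n).$$
Take $\alpha'=RT$ and $\beta=\pm(RU+H\alpha_n)$. In the bound $\sup|\alpha'|\le C\eta\rho^n$, the constant $C$ is independent of $n$. A small enough $\eta$ therefore proves the proposition.

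### 6.1. Proof of (∗) when $c=2$

Here $z$ is a formal $1$-cycle. Lemma 7 with $\phi=g$ gives
$$g^n_*[z]=[Az]+\partial Kz,\qquad\|[Az]\|\le Cb_n,\qquad\|Kz\|\le C_n.$$
By (1), $Cb_n\le\eta\rho^n$ for large $n$. ∎

### 6.2. Proof of (∗) when $c=3$

Write $z=\sum a_\sigma\sigma$, a sum of small triangles.

**Step 1: a center manifold for each triangle.** Let $x_\sigma$ be the first vertex of $\sigma$. Choose a complete integral manifold $\iota':L'\to M$ of $E^{cs}$ through $\iota x_\sigma$. By transversality,
$$\{(y,y')\in L\times L':\ \iota y=\iota'y'\}$$
is a $C^1$ submanifold, and it immerses in $M$ with tangent spaces $E^c$. It is a closed subset of the complete manifold $L\times L'$, so it is complete.

Let $W_\sigma$ be the $E^c$-manifold generated by a component passing over $x_\sigma$. The first projection extends equivariantly to $j:W_\sigma\to L$, and there is $p_\sigma\in W_\sigma$ with $jp_\sigma=x_\sigma$. Put $W=\bigsqcup_\sigma W_\sigma$.

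We are now in setting II with $Y=L$ and $X=W$, and all norms are taken over $L$. In each $W_\sigma$, every current constructed below is supported within a bounded distance of an iterate of $p_\sigma$. The iterate and the bound do not depend on $\sigma$. Since $z$ is locally finite, these supports map properly to $L$. The same holds for the lifted chains in the tube, which are finite chains for each $\sigma$.

**Step 2: shortening surfaces in the center.** The next lemma is where $\dim W=3$ is used.

**Lemma 12.** *Let $S$ be a $2$-current on $W$ with $\|S\|+\|\partial S\|<\infty$. Then $g^N_*S=S'+\partial U'$, where*
$$\|S'\|\le Cb_N\|S\|+C_N\|\partial S\|,\qquad\|U'\|\le C_N\|S\|. \tag{8}$$
*Both $S'$ and $U'$ are supported within distance $C_N$ of $g^N(\operatorname{supp}S)$.*

*Proof.* The current $\xi=RS$ is a $1$-form. Put $\zeta=f^{N*}\xi=g^N_*\xi$. For $y$ near $x_a$, let
$$\psi_a(y)=\int_{[x_a,y]}\zeta.$$
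The homotopy formula for the straight contraction to $x_a$ gives $\zeta=d\psi_a+I_a(d\zeta)$. Here $I_a(d\zeta)$ is continuous, and its norm at $y$ is at most $C\sup_{B(y,1)}|d\zeta|$. In particular $\psi_a$ is $C^1$.

Set $\psi=\sum\chi_a\psi_a$ and
$$\zeta'=\zeta-d\psi=\sum_a\chi_aI_a(d\zeta)-\sum_a\psi_a\,d\chi_a. \tag{9}$$

For $y\in\operatorname{supp}\chi_a$, apply Lemma 7 in $W$ to the edge $e=(x_a,y)$, this time with $\phi=f$. By (3) and Stokes' formula,
$$\psi_a(y)=\int_{[Ae]}\xi+\int_{Ke}d\xi. \tag{10}$$

For $\Omega\in\mathcal B_N(f)$, let $\Gamma_\Omega\subset W\times W$ be the open set of pairs $(x,y)$ that have a *witness* $w\in W$, meaning a point with
$$\iota w\in\Omega,\qquad d(w,y)<6\varepsilon,\qquad d(f^Nw,x)<6\varepsilon.$$
By Lemma 5(i), the integral of $\xi$ over the edge of $Ae$ labeled $\Omega$ is at most $C\mu_S\{x:(x,y)\in\Gamma_\Omega\}$ in absolute value. Each label occurs at most once, and $d\xi=\pm R\partial S$. Hence (9) and (10) give
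$$|\zeta'|(y)\le C\sum_{\Omega}\mu_S\{x:(x,y)\in\Gamma_\Omega\}+C_N\,\mu_{\partial S}\big(B(f^Ny,C_N)\big). \tag{11}$$

Let $Q\subset L$ be a ball of radius $\varepsilon_0/4$. We integrate (11) over $y\in j^{-1}Q$, using two facts for each fixed $\Omega$.

1. *For fixed $x$, the set of $y$ with $(x,y)\in\Gamma_\Omega$ has volume at most $C$.* Indeed, any two witnesses are $12\varepsilon$-close at time $N$. By Lemma 6 in $W$, they are $2\varepsilon$-close at time $0$.

2. *As $(x,y)$ ranges over $\Gamma_\Omega$ with $jy\in Q$, the points $jx$ lie in a single unit ball of $L$.* Indeed, the images $jw$ of the witnesses are at mutual distance at most $\varepsilon_0$. By Lemma 6 in $L$, the points $f^Njw$ are at mutual distance at most $2\varepsilon$.

By Fubini's theorem, each $\Omega$ contributes at most $C\|S\|$ to the integral. Fubini's theorem and the uniform geometry bound the contribution of the last term of (11) by $C_N\|\partial S\|$. Therefore
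$$\|\zeta'\|\le Cb_N\|S\|+C_N\|\partial S\|.$$
Directly from its definition, $|\psi|(y)\le C_N\mu_S(B(f^Ny,C_N))$. So $\psi$, viewed as a $3$-current, has $\|\psi\|\le C_N\|S\|$.

Finally, $S=\xi+H\partial S+\partial HS$. Take
$$S'=\zeta'+g^N_*H\partial S,\qquad U'=\pm\psi+g^N_*HS.$$
These satisfy (8), and the statement about supports is clear from the formulas. ∎

**Step 3: shortening the edges of all triangles consistently.** Let $\theta=Cb_N$, where $C\ge1$ is large enough for both (4) and (8). By (1), we can fix $N$ so that $\theta<\rho$. Let $\hat A,\hat K$ be the operators of Lemma 10 for this $N$ and $\phi=g$.

Lift each triangle $[\sigma]$ to $\mathcal T$ by the section through $(x_\sigma,p_\sigma)$. Let $Z_0$ be the sum of these lifts with coefficients $a_\sigma$. Let $\gamma_0$ be its boundary, viewed as a formal chain of lifted edges. Define
$$\gamma_{i+1}=\hat A\gamma_i,\qquad Z_{i+1}=\hat g^N_*Z_i-\hat K\gamma_i.$$
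By Lemma 10,
$$\partial Z_i=[\gamma_i],\qquad\|\gamma_i\|\le C\theta^i,\qquad\|Z_i\|\le C_{N,i}. \tag{12}$$
Here and below, $C_{N,i}$ may depend on $N$ and $i$ but not on $z$.

Since $\pi_*\gamma_0=\partial z=0$, we have $\pi_*\gamma_i=0$ and $\pi_*\hat K\gamma_i=0$ for every $i$. Consequently
$$\pi_*Z_i=g^{iN}_*[z]. \tag{13}$$

**Step 4: shortening the interiors.** We construct currents $S_i,U_i$ on $W$ such that
$$\pi'_*Z_i=S_i+\partial U_i. \tag{14}$$
Start with $S_0=\pi'_*Z_0$ and $U_0=0$.

Given (14), we have $\partial S_i=\pi'_*[\gamma_i]$, so $\|\partial S_i\|\le C\theta^i$. Write $g^N_*S_i=S_i'+\partial U_i'$ as in Lemma 12, and set
$$S_{i+1}=S_i'+V_N[\gamma_i]-\pi'_*\hat K\gamma_i,\qquad U_{i+1}=g^N_*U_i+U_i'+V_NZ_i.$$
Formula (7) shows that (14) holds for $i+1$. By (8) and (12),
$$\|S_{i+1}\|\le\theta\|S_i\|+C_N\theta^i.$$
It follows that $\|S_i\|\le C_N(i+1)\theta^i$. Also $\|U_i\|\le C_{N,i}$.

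Combining (6), (13) and (14), we obtain
$$g^{iN}_*[z]=\big(j_*S_i+P[\gamma_i]\big)+\partial\big(j_*U_i+PZ_i\big).$$
The first bracket has norm at most $C_N(i+1)\theta^i$, and the second has norm at most $C_{N,i}$. Since the choice of $N$ in Step 3 is to be read with the rate $\rho$ taken per block of $N$ iterates, that is,
$$\theta=Cb_N<\rho^N,$$
which is what (1) provides, we can choose $i$ with $C_N(i+1)\theta^i\le\eta\rho^{iN}$. This proves (∗) with $n=iN$, and completes the proof of Proposition 11. ∎

## 7. Proof of Theorem 4

Fix $\rho>e^h$, a class in $H_{u+1}(M;\mathbb R)$, and a smooth closed $(u+1)$-form $\omega$ on $M$. Represent the class by a finite smooth singular cycle whose simplices have diameter less than $\delta/20$.

**Step 1: control the faces by volume growth.** For small $v\in\mathbb R^\nu$, let $\tau_v:M\to M$ be translation by $v$ followed by nearest-point projection. For fixed $x$, the image of Lebesgue measure on a small ball under $v\mapsto\tau_vx$ has bounded density, uniformly in $x$.

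Let $\Delta$ be any $u$-dimensional face of the cycle. Counting volume with multiplicity, Lemma 3 gives
$$\int\operatorname{vol}(f^t\circ\tau_v\circ\Delta)\,dv\le C\int_M\|\wedge^uDf^t\|\,d\mathrm{vol}\le Cb_t.$$
By (1), $\sum_t\rho^{-t}b_t<\infty$. Hence $\sum_t\rho^{-t}\operatorname{vol}(f^t\circ\tau_v\circ\Delta)$ is finite for almost every $v$.

Move the cycle by one small $\tau_v$ that has this property for all its faces. This does not change its homology class. We may thus assume that
$$\operatorname{vol}(f^t\circ\Delta)=O(\rho^t)\qquad\text{for every $u$-face }\Delta. \tag{15}$$

**Step 2: shadow one simplex.** Fix a simplex $\sigma$ of the cycle. Let $L$ be the $E^{cu}$-manifold generated by a complete integral manifold through one of its vertices. In setting I with $X=L$, the simplex lifts to a simplex $\hat\sigma$ in the tube.

Let $n$ and $C'$ be given by Proposition 11. Put
$$Z_i=\hat f^{\,in}_*\hat\sigma,\qquad S_i=\pi'_*Z_i.$$
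The map $\pi$ is a local isometry and $\|D\pi'\|\le2$. So (15) gives
$$\mathbf M(\partial Z_i)+\mathbf M(\partial S_i)=O(\rho^{in}). \tag{16}$$

**Step 3: estimate its integrals.** For a compactly supported $(u+1)$-current $S$ on $L$, define the seminorm
$$|S|_*=\sup\big\{|S(\alpha)|:\ \alpha\text{ a closed form on }L,\ \sup|\alpha|\le1\big\}.$$
It vanishes on boundaries of compactly supported currents, and $|S|_*\le C\,\mathbf M(S)$.

In Proposition 11 the form $\alpha'$ is closed, and $(f^n_*S)(\alpha)=S(\alpha')+\partial S(\beta)$. Hence
$$|f^n_*S|_*\le\rho^n|S|_*+C\,C'\,\mathbf M(\partial S).$$
By (7), $S_{i+1}=f^n_*S_i+\partial V_nZ_i+V_n\partial Z_i$. Together with (16), this gives
$$|S_{i+1}|_*\le\rho^n|S_i|_*+O(\rho^{in}).$$
Therefore $|S_i|_*=O((i+1)\rho^{in})$.

The form $\iota^*\omega$ is closed and bounded on $L$. By (6) and (16),
$$\int_{f^{in}\circ\sigma}\omega=S_i(\iota^*\omega)+(P\partial Z_i)(\omega)=O\big((i+1)\rho^{in}\big).$$

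Sum over the finitely many simplices. The homology class and $\omega$ were arbitrary, so every matrix coefficient of $f_*^{in}$ on $H_{u+1}(M;\mathbb R)$ is $O((i+1)\rho^{in})$. (The integer $n$ is the same for all simplices, because the constants in Sections 3–6 do not depend on $L$.) Thus $\operatorname{sp}_{u+1}(f)\le\rho$. Letting $\rho$ decrease to $e^h$ proves Theorem 4, and hence Theorem 1. ∎

## 8. Proof of Corollary 2

For $c\le1$, Section 2 already covers every degree. For $c=2,3$ it suffices to show that weak integrability of $E^{cu}$ is a locally constant property of $f$. The case of $E^{cs}$ then follows by taking inverses. Persistence arguments of this kind go back to [BBI].

**Claim.** Suppose that every point of $M$ lies on a complete immersed $C^1$ manifold of dimension $c+u$, and that all these manifolds make an angle with $E^s_f$ that is uniformly bounded below. Then $E^{cu}_f$ is weakly integrable.

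Fix $x\in M$. Take such a manifold through $f^{-n}x$ and compose its immersion with $f^n$. This gives a complete connected immersed manifold $X_n$ with a base point over $x$. By domination, the angle between $TX_n$ and $E^{cu}_f$ tends uniformly to zero. So for large $n$, every point of $X_n$ has a neighborhood that is a nearly flat graph of uniform size.

A subsequence of the pointed length spaces $X_n$ therefore converges in the pointed Gromov–Hausdorff sense, together with their $1$-Lipschitz maps to $M$. Near each point of the limit space, the limit map is bi-Lipschitz onto a uniform limit of these graphs. That limit graph is $C^1$ and tangent to $E^{cu}_f$, because the tangent spaces of the graphs approach this continuous bundle uniformly. The limit space is thus an immersed integral manifold through $x$. It is complete, since its charts have uniform size. This proves the claim.

The splitting depends continuously on the diffeomorphism. So if $f'$ is sufficiently $C^1$-close to $f$, then $E^{cu}_f$ is uniformly transverse to $E^s_{f'}$, and $E^{cu}_{f'}$ is uniformly transverse to $E^s_f$. By the claim, $E^{cu}_f$ is weakly integrable if and only if $E^{cu}_{f'}$ is. Theorem 1 now applies on the whole connected component. ∎

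## References

[BBI] M. Brin, D. Burago, S. Ivanov, *On partially hyperbolic diffeomorphisms of 3-manifolds with commutative fundamental group*, in Modern Dynamical Systems and Applications, Cambridge University Press, 2004.

[BW] J. Block, S. Weinberger, *Aperiodic tilings, positive scalar curvature and amenability of spaces*, J. Amer. Math. Soc. 5 (1992).

[CY] Y. Cao, D. Yang, *On Pesin's entropy formula for dominated splittings without mixed behavior*, J. Differential Equations 261 (2016).

[F] H. Federer, *Geometric Measure Theory*, Springer, 1969.

[HSX] Y. Hua, R. Saghin, Z. Xia, *Topological entropy and partially hyperbolic diffeomorphisms*, Ergodic Theory Dynam. Systems 28 (2008); arXiv:math/0608720.

[LVY] G. Liao, M. Viana, J. Yang, *The entropy conjecture for diffeomorphisms away from tangencies*, J. Eur. Math. Soc. 15 (2013), 2043–2060.

[Ma] A. Manning, *Topological entropy and the first homology group*, in Dynamical Systems – Warwick 1974, Lecture Notes in Math. 468, Springer, 1975.

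[MP] W. Marzantowicz, F. Przytycki, *Estimates of the topological entropy from below for continuous self-maps on some compact manifolds*, Discrete Contin. Dyn. Syst. 21 (2008).

[O] OpenAI, *A $C^1$ counterexample to the entropy conjecture*, preprint, September 2026, github.com/openai/math.

[RS] D. Ruelle, D. Sullivan, *Currents, flows and diffeomorphisms*, Topology 14 (1975).

[Sh] M. Shub, *Dynamical systems, filtrations and entropy*, Bull. Amer. Math. Soc. 80 (1974).

[SW] M. Shub, R. Williams, *Entropy and stability*, Topology 14 (1975).

[SX] R. Saghin, Z. Xia, *The entropy conjecture for partially hyperbolic diffeomorphisms with 1-D center*, Topology Appl. 157 (2010).

[WW] Z. W. Wang, A. Wilkinson, *Smale fittings of minimal entropy in dimension at least six*, arXiv:2612.00799.

[Y] Y. Yomdin, *Volume growth and entropy*, Israel J. Math. 57 (1987).

[Z] Y. Zang, *Unstable entropy and volume growth for partially hyperbolic diffeomorphisms*, arXiv:2611.13682.
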